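\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\vart}{\vartheta}
\newcommand{\varp}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{Scaled-and-shifted Zernike circle polynomials and the Fourier coefficients of a Chebyshev polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract.} \\
A theorem of Janssen gives the Zernike coefficients of a scaled-and-shifted circle polynomial as differences of two numbers, each of which is (a)~a product of two Jacobi polynomials, (b)~an infinite integral of three Bessel functions. We give a short, elementary proof by identifying these numbers with the Fourier coefficients of $U_n(a\cos\varp+b\cos\psi)$, where $U_n$ is the Chebyshev polynomial of the second kind. The expansion is then a telescoping sum, (a) follows from a trace and the binomial theorem, and (b) follows from the Laplace transform of a single Bessel function.

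\section{Introduction} \label{sec1}

The aberrations of an optical system with a circular pupil are usually specified by their coefficients with respect to Zernike's circle polynomials \cite{BW}. Call a pair of integers $(n,m)$ admissible if $n-|m|\in\{0,2,4,\dots\}$. For such a pair the circle polynomial is
\begin{equation} \label{eZ}
Z_n^m(\rho e^{i\vart})=R_n^{|m|}(\rho)\,e^{im\vart}~,\qquad
R_n^{|m|}(\rho)=\rho^{|m|}\,P_{(n-|m|)/2}^{(0,|m|)}(2\rho^2-1)~.
\end{equation}
The Jacobi polynomials are given by the finite sum (\cite{AS}, 22.3.1)
\begin{equation} \label{eP}
P_j^{(k,l)}(\cos2\alpha)=\sum_{h=0}^j(-1)^h\binom{j+k}{j-h}\binom{j+l}{h}\sin^{2h}\!\alpha\,\cos^{2j-2h}\!\alpha~,
\end{equation}
and the Chebyshev polynomials of the second kind by
\begin{equation} \label{eU}
U_n(\cos\vart)=\frac{\sin(n+1)\vart}{\sin\vart}=\sum_{s=0}^n e^{i(n-2s)\vart}~.
\end{equation}

Passing to a smaller, decentred pupil requires the expansion of $Z_n^m(a+bw)$ in the polynomials $Z_{n'}^{m'}(w)$. Matrix algorithms for this are found in \cite{Bara}, \cite{LU}, and a closed formula for $a=0$ in \cite{JD06}. The general closed formula is due to Janssen, \cite{J10}, Theorem~2.1; also see \cite{J11}. His proof starts from the orthogonality integral and inserts the discontinuous Weber-Schafheitlin representation of $R_n^{|m|}$. An interchange of integrations, Graf's addition theorem and the Hankel transform of the radial polynomials lead to integrals of three Bessel functions. These are evaluated by quoting a formula of Bailey \cite{Bailey}, which rests on the factorization of Appell's function $F_4$, and the resulting hypergeometric functions are converted into Jacobi polynomials. Tatulli \cite{Tatulli} reaches integrals of three Bessel functions directly from the Fourier transform of the circle polynomials, but does not evaluate them.

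The proof in the present paper uses none of these tools. It is based on the coefficients $t_{kl}=t_{kl}(a,b)$ of the trigonometric polynomial
\begin{equation} \label{et}
U_n(a\cos\varp+b\cos\psi)=\sum_{k,l\in\mathbb{Z}}t_{kl}\,e^{ik\varp+il\psi}~.
\end{equation}
In Section~\ref{sec2} we state Janssen's theorem and show that the expansion coefficients are $t_{m-m',n'}-t_{m-m',n'+2}$. In Section~\ref{sec3} we evaluate $t_{kl}$ in the two forms that the theorem asserts. The expansion and its closed-form coefficients are obtained from Eqs.~(\ref{eZ})--(\ref{eU}) by finite algebra; Bessel functions enter only for the assertion that concerns them. Section~\ref{sec4} contains an example.

Two identities that we prove on the way are known. Equation~(\ref{eridge}) was derived by Janssen and Dirksen \cite{JD07} from Cormack's formula \cite{Cormack} for the Radon transform of $Z_n^m$; its left-hand side is the ridge polynomial of Logan and Shepp \cite{LS}. Lemma~3.1 is a form of the addition theorem for spherical harmonics on the 3-sphere, and a closely related product formula is given by Dijksma and Koornwinder \cite{DK}. We prove it by the classical calculation of the matrix elements of SU(2), which goes back to Wigner, see \cite{Koo}; no representation theory is presupposed. The contribution of this paper is the link, through Eqs.~(\ref{et}) and (\ref{etel}), between these identities and the shifted pupil.

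As to notation, the degree $n$ is fixed and is suppressed in $t_{kl}$. Each $t_{kl}$ is a real polynomial in $a$ and $b$. Since the cosine is even, and $U_n$ has degree $n$ and the parity of $n$,
\begin{equation} \label{esym}
t_{kl}=t_{|k|,|l|}~,\qquad t_{kl}=0~\mbox{ unless }~n-|k|-|l|\in\{0,2,4,\dots\}~.
\end{equation}

\section{Expansion of a scaled-and-shifted circle polynomial} \label{sec2}

Let $a,b\geq0$ and $a+b\leq1$. The equations $\alpha\pm\beta=\arcsin(a\pm b)$ define the unique angles $\alpha,\beta\geq0$ with $\alpha+\beta\leq\pi/2$ such that
\begin{equation} \label{eab}
a=\sin\alpha\cos\beta~,\qquad b=\cos\alpha\sin\beta~.
\end{equation}
Put $A=\sin\alpha$ and $B=\sin\beta$. The addition formula for the cosine, applied to $(\alpha+\beta)\pm(\alpha-\beta)$, gives
\begin{equation} \label{eAB}
\begin{split}
1-2A^2&=\phantom{-}\cos2\alpha=\phantom{-}D-(a+b)(a-b)~,\\
2B^2-1&=-\cos2\beta=-D-(a+b)(a-b)~,
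\end{split}
\end{equation}
where $D=[(1-(a+b)^2)(1-(a-b)^2)]^{1/2}$.

\bigskip\noindent
{\bf Theorem 2.1} (Janssen).~~With $a$, $b$ as above, $(n,m)$ admissible and $|w|\leq1$,
\begin{equation} \label{emain}
Z_n^m(a+bw)=\sum_{(n',m')~{\rm admissible}}\bigl(T_{nn'}^{mm'}-T_{n,n'+2}^{mm'}\bigr)\,Z_{n'}^{m'}(w)~.
\end{equation}
Here, writing $k=|m-m'|$, $l=n'$ and $j=\frac12(n-k-l)$, we have $T_{nn'}^{mm'}=0$ for $j<0$, while for $j\geq0$
\begin{equation} \label{eTJac}
T_{nn'}^{mm'}=\frac{j!\,(j+k+l)!}{(j+k)!\,(j+l)!}\,a^kb^l\,P_j^{(k,l)}(1-2A^2)\,P_j^{(k,l)}(2B^2-1)~.
\end{equation}
Moreover, if $(a,b)\neq(1,0),(0,1)$, then for all admissible $(n',m')$
\begin{equation} \label{eTBes}
T_{nn'}^{mm'}=(-1)^{\frac{n-m}{2}-\frac{n'-m'}{2}}\int_0^\infty J_{m-m'}(au)\,J_{n'}(bu)\,J_{n+1}(u)\,du~.
\end{equation}

\noindent
{\bf Proof.}~~In Lemmas~3.1 and 3.2, which do not depend on the present proof, the right-hand sides of Eqs.~(\ref{eTJac}) and (\ref{eTBes}) are shown to equal $t_{m-m',n'}$. By Eq.~(\ref{esym}) this number vanishes for $j<0$. So it remains to prove Eq.~(\ref{emain}) with $T_{nn'}^{mm'}=t_{m-m',n'}$.

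First take $\alpha=0$ and $\sin\beta=\rho$ in Lemma~3.1. Since $P_j^{(0,l)}(1)=1$, we find $t_{0l}(0,\rho)=R_n^{|l|}(\rho)$, while $t_{kl}(0,\rho)=0$ for $k\neq0$. With $\psi=\vart-\varp$ and $z=\rho e^{i\vart}$, Eq.~(\ref{et}) thus reads, for every degree $n$,
\begin{equation} \label{eridge}
U_n\bigl(\re(ze^{-i\varp})\bigr)=\sum_{m=-n,-n+2,\dots,n}Z_n^m(z)\,e^{-im\varp}~,\qquad|z|\leq1~.
\end{equation}

Next, for general $a$, $b$ and $-1\leq x\leq1$,
\begin{equation} \label{etel}
U_n(a\cos\varp+bx)=\sum_{k\in\mathbb{Z}}\,\sum_{n'\geq0}\,(t_{kn'}-t_{k,n'+2})\,e^{ik\varp}\,U_{n'}(x)~.
\end{equation}
Indeed, put $x=\cos\psi$. By Eq.~(\ref{eU}), the coefficient of $e^{ik\varp+il\psi}$ on the right is the sum of $t_{kn'}-t_{k,n'+2}$ over $n'=|l|,|l|+2,\dots$, which telescopes to $t_{k,|l|}=t_{kl}$.

Now choose $x=\re(we^{-i\varp})$, so that $a\cos\varp+bx=\re((a+bw)e^{-i\varp})$. Applying Eq.~(\ref{eridge}) on both sides of Eq.~(\ref{etel}) gives
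\[
\sum_m Z_n^m(a+bw)\,e^{-im\varp}=\sum_{k,n',m'}(t_{kn'}-t_{k,n'+2})\,Z_{n'}^{m'}(w)\,e^{-i(m'-k)\varp}~.
\]
The terms containing $e^{-im\varp}$ on the right are those with $k=m'-m$. As $t_{kl}$ is even in $k$, Eq.~(\ref{emain}) follows. \hfill$\Box$

\bigskip\noindent
{\bf Notes.} \\
{\bf 1.}~~In \cite{J10} the formula in Eq.~(\ref{eTJac}) is displayed as two cases, in terms of $p=\frac12(n-m)$, $q=\frac12(n+m)$ and their primed analogues. These cases are recovered by noting that $(j,\,j+k,\,j+l,\,j+k+l)$ equals $(p-p',\,q-q',\,p+q',\,q+p')$ for $m\geq m'$ and $(q-q',\,p-p',\,q+p',\,p+q')$ for $m\leq m'$.

\medskip\noindent
{\bf 2.}~~The points $(1,0)$ and $(0,1)$ are not excepted in \cite{J10}, but Eq.~(\ref{eTBes}) is false there: $T_{00}^{00}=1$, whereas $\int_0^\infty J_0(u)J_1(u)\,du=\frac12$ because $J_1=-J_0'$. Equations~(\ref{emain}) and (\ref{eTJac}) are proved at these two points as well.

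\medskip\noindent
{\bf 3.}~~With $T_{nn'}^{mm'}=t_{m-m',n'}$, both sides of Eq.~(\ref{emain}) are visibly polynomials in $a$ and $b$. The expansion therefore persists, as a polynomial identity, without the restrictions on $a$ and $b$.

\medskip\noindent
{\bf 4.}~~The cosine representation of the radial polynomials, \cite{J10}, Theorem~4.1, is also contained in Eq.~(\ref{et}). For $a=b=\frac12$, $\varp=y-x$, $\psi=y+x$, the left-hand side is $U_n(\cos x\cos y)$. Taking the coefficient of $e^{imy}$ by Eq.~(\ref{eridge}) yields
\begin{equation} \label{ecos}
R_n^{|m|}(\cos x)=\sum_{k+l=m}t_{kl}(\tfrac12,\tfrac12)\,e^{i(l-k)x}~.
\end{equation}
The coefficients are given by Lemma~3.1 with $\alpha=\beta=\pi/4$. The two Jacobi factors then coincide, so the coefficients are non-negative.

\section{Evaluation of the Fourier coefficients} \label{sec3}

\subsection{Product of two Jacobi polynomials}

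{\bf Lemma 3.1.}~~Let $a$, $b$ be given by Eq.~(\ref{eab}) with real $\alpha$, $\beta$, and let $n=2j+k+l$ with integers $j,k,l\geq0$. Then
\begin{equation} \label{eJac}
t_{kl}=\frac{j!\,(j+k+l)!}{(j+k)!\,(j+l)!}\,a^kb^l\,P_j^{(k,l)}(\cos2\alpha)\,P_j^{(k,l)}(-\cos2\beta)~.
\end{equation}

\noindent
{\bf Proof.}~~For a $2\times2$ matrix $M$, let $[M]$ be the matrix of the substitution $f(v)\mapsto f(vM)$ on the homogeneous polynomials of degree $n$ in $v=(x,y)$:
\begin{equation} \label{esub}
(M_{11}x+M_{21}y)^s\,(M_{12}x+M_{22}y)^{n-s}=\sum_{r=0}^n\,[M]_{rs}\,x^ry^{n-r}~,\qquad0\leq s\leq n~.
\end{equation}
Composing two substitutions gives $[MN]=[M][N]$. Comparing the coefficients of $x^ry^{n-r}\xi^s\eta^{n-s}$ in $(vN\omega^T)^n=(\omega N^Tv^T)^n$, where $\omega=(\xi,\eta)$, gives $\binom ns[N]_{rs}=\binom nr[N^T]_{sr}$. We apply these two facts to
\[
M=\begin{pmatrix}e^{-i\psi}\cos\alpha&-e^{-i\varp}\sin\alpha\\ e^{i\varp}\sin\alpha&e^{i\psi}\cos\alpha\end{pmatrix},\qquad
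N=\begin{pmatrix}\sin\beta&-\cos\beta\\ \cos\beta&\sin\beta\end{pmatrix}.
\]
The matrix $MN^T$ is unitary with determinant 1, so it is similar to ${\rm diag}(e^{i\vart},e^{-i\vart})$, where $\cos\vart=\frac12\tr(MN^T)=a\cos\varp+b\cos\psi$. Hence $[MN^T]$ is similar to the diagonal matrix with entries $e^{i(2s-n)\vart}$, $0\leq s\leq n$, and by Eq.~(\ref{eU})
\begin{equation} \label{etr}
U_n(a\cos\varp+b\cos\psi)=\tr\bigl([M][N^T]\bigr)=\sum_{r,s=0}^n\binom ns\binom nr^{-1}[M]_{rs}\,[N]_{rs}~.
\end{equation}
The binomial theorem in Eq.~(\ref{esub}) gives
\[
[M]_{rs}=e^{i(s-r)\varp+i(n-r-s)\psi}\sum_h(-1)^h\binom{s}{r-h}\binom{n-s}{h}\sin^{s-r+2h}\!\alpha\,\cos^{n+r-s-2h}\!\alpha~.
\]
Thus $e^{ik\varp+il\psi}$ occurs in just one term of Eq.~(\ref{etr}), the one with $r=j$, $s=j+k$. For this term $n-s=j+l$, and Eq.~(\ref{eP}) shows that
\begin{align*}
[M]_{j,j+k}&=e^{ik\varp+il\psi}\,\sin^k\!\alpha\,\cos^l\!\alpha\;P_j^{(k,l)}(\cos2\alpha)~,\\
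[N]_{j,j+k}&=\cos^k\!\beta\,\sin^l\!\beta\;P_j^{(k,l)}(-\cos2\beta)~.
\end{align*}
The second line is the first with $\varp=\psi=0$ and $\pi/2-\beta$ in place of $\alpha$. Finally, $\binom{n}{j+k}/\binom nj$ is the quotient of factorials in Eq.~(\ref{eJac}). \hfill$\Box$

\subsection{Integral of three Bessel functions}

We use Bessel's integral (\cite{AS}, 9.1.21), valid for all integers $k$,
\begin{equation} \label{eJ}
i^kJ_k(u)=\frac1{2\pi}\int_0^{2\pi}e^{iu\cos\varp}\cos k\varp\,d\varp~,
\end{equation}
and the asymptotic formula (\cite{AS}, 9.2.1)
\begin{equation} \label{eas}
J_k(u)=\sqrt{2/(\pi u)}\,\cos(u-\tfrac12k\pi-\tfrac14\pi)+O(u^{-3/2})~,\qquad u\to\infty~.
\end{equation}
We also need the familiar Laplace transform (\cite{Watson}, Sec.~13.2), with principal square roots,
\begin{equation} \label{eL}
L(s):=\int_0^\infty e^{-su}J_{n+1}(u)\,du=\frac{(\sqrt{1+s^2}-s)^{n+1}}{\sqrt{1+s^2}}~,\qquad\re s>0~.
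\end{equation}
To verify it, we may assume $s>0$ by analyticity. Insert Eq.~(\ref{eJ}), integrate over $u$, and use the geometric series $\sqrt{1+s^2}/(s-i\cos\varp)=\sum_{k\in\mathbb{Z}}\tau^{|k|}e^{ik\varp}$, where $\tau=i(\sqrt{1+s^2}-s)$.

\bigskip\noindent
{\bf Lemma 3.2.}~~Let $0\leq a,b<1$ with $a+b\leq1$, and let $k$, $l$ be integers with $n-k-l$ even. Then
\begin{equation} \label{eBes}
t_{kl}=(-1)^{\frac{n-k-l}{2}}\int_0^\infty J_k(au)\,J_l(bu)\,J_{n+1}(u)\,du~.
\end{equation}

\noindent
{\bf Proof.}~~For $a,b>0$, Eq.~(\ref{eas}) shows that the integrand is $O((1+u)^{-3/2})$, locally uniformly in $(a,b)$. So the integral converges and is continuous there. For $ab=0$ the integrand is, up to $O(u^{-3/2})$, a combination of terms $u^{-1/2}e^{icu}$ or $u^{-1}e^{icu}$ with $|c|\geq1-a-b>0$, and the integral converges by Dirichlet's test. By the continuity just noted, it suffices to treat $a+b<1$.

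The function $L$ extends continuously to the points $s=-i\cos\vart$, $0<\vart<\pi$, where its value is $(ie^{-i\vart})^{n+1}/\sin\vart$. Therefore
\begin{equation} \label{eLU}
\re\bigl[i^{-n}L(-ix)\bigr]=U_n(x)~,\qquad-1<x<1~.
\end{equation}
Put $x=a\cos\varp+b\cos\psi$. For $\eps>0$, Eq.~(\ref{eJ}) and Fubini's theorem give
\begin{multline*}
i^{k+l-n}\int_0^\infty e^{-\eps u}J_k(au)\,J_l(bu)\,J_{n+1}(u)\,du\\
=\frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}i^{-n}L(\eps-ix)\cos k\varp\,\cos l\psi\,d\varp\,d\psi~.
\end{multline*}
Take real parts and let $\eps\downarrow0$. By Abel's theorem for convergent integrals, the left-hand side tends to the right-hand side of Eq.~(\ref{eBes}). On the right the integrand converges uniformly, since $|x|\leq a+b<1$, and the limit is $t_{kl}$ by Eqs.~(\ref{eLU}), (\ref{et}) and (\ref{esym}). \hfill$\Box$

\section{Example} \label{sec4}

We take $Z_3^1$, which is also treated in \cite{J10}, Subsec.~7.1.2. Here $U_3(X/2)=X^3-2X$ with $X=a(e^{i\varp}+e^{-i\varp})+b(e^{i\psi}+e^{-i\psi})$. Multiplying out, we read off
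\begin{align*}
t_{10}&=3a^3+6ab^2-2a~,&t_{12}&=3ab^2~,&t_{30}&=a^3~,\\
t_{01}&=6a^2b+3b^3-2b~,&t_{21}&=3a^2b~,&t_{03}&=b^3~.
\end{align*}
The coefficient of $Z_{n'}^{m'}(w)$ is $t_{1-m',n'}-t_{1-m',n'+2}$, and so
\begin{align*}
Z_3^1(a+bw)={}&(3a^3+3ab^2-2a)\,Z_0^0(w)+3a^2b\,Z_1^{-1}(w)\\
&+(6a^2b+2b^3-2b)\,Z_1^1(w)+3ab^2\bigl(Z_2^0(w)+Z_2^2(w)\bigr)+b^3Z_3^1(w)~.
\end{align*}
At $a=b=\frac12$ we have $t_{01}=t_{10}=\frac18$ and $t_{12}=t_{21}=\frac38$, so Eq.~(\ref{ecos}) gives $R_3^1(\cos x)=\frac14\cos x+\frac34\cos3x$. Both results agree with \cite{J10}.

\begin{thebibliography}{99}
\bibitem{BW} M.\ Born and E.\ Wolf, {\it Principles of Optics}, 7th ed., Ch.~9, Cambridge University Press, 1999.
\bibitem{AS} M.\ Abramowitz and I.A.\ Stegun, {\it Handbook of Mathematical Functions}, Dover, New York, 1972.
\bibitem{Bara} S.\ Bar\'a, J.\ Arines, J.\ Ares and P.\ Prado, ``Direct transformation of Zernike eye aberration coefficients between scaled, rotated, and/or displaced pupils'', J.\ Opt.\ Soc.\ Am.\ A {\bf 23} (2006), 2061--2066.
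\bibitem{LU} L.\ Lundstr\"om and P.\ Unsbo, ``Transformation of Zernike coefficients: scaled, translated, and rotated wavefronts with circular and elliptical pupils'', J.\ Opt.\ Soc.\ Am.\ A {\bf 24} (2007), 569--577.
\bibitem{JD06} A.J.E.M.\ Janssen and P.\ Dirksen, ``Concise formula for the Zernike coefficients of scaled pupils'', J.\ Microlith.\ Microfab.\ Microsyst.\ {\bf 5} (2006), 030501.
\bibitem{J10} A.J.E.M.\ Janssen, ``Zernike circle polynomials and infinite integrals involving the product of Bessel functions'', arXiv:1007.0667 (2010).
\bibitem{J11} A.J.E.M.\ Janssen, ``New analytic results for the Zernike circle polynomials from a basic result in the Nijboer-Zernike diffraction theory'', J.\ Eur.\ Opt.\ Soc.\ Rapid Publ.\ {\bf 6} (2011), 11028.
\bibitem{Bailey} W.N.\ Bailey, ``Some infinite integrals involving Bessel functions'', Proc.\ London Math.\ Soc.\ (2) {\bf 40} (1936), 37--48.
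\bibitem{Tatulli} E.\ Tatulli, ``Transformation of Zernike coefficients: a Fourier based method for scaled, translated and rotated wavefront apertures'', arXiv:1302.7106 (2013).
\bibitem{JD07} A.J.E.M.\ Janssen and P.\ Dirksen, ``Computing Zernike polynomials of arbitrary degree using the discrete Fourier transform'', J.\ Eur.\ Opt.\ Soc.\ Rapid Publ.\ {\bf 2} (2007), 07012.
\bibitem{Cormack} A.M.\ Cormack, ``Representation of a function by its line integrals, with some radiological applications.\ II'', J.\ Appl.\ Phys.\ {\bf 35} (1964), 2908--2913.
\bibitem{LS} B.F.\ Logan and L.A.\ Shepp, ``Optimal reconstruction of a function from its projections'', Duke Math.\ J.\ {\bf 42} (1975), 645--659.
\bibitem{DK} A.\ Dijksma and T.H.\ Koornwinder, ``Spherical harmonics and the product of two Jacobi polynomials'', Indag.\ Math.\ {\bf 33} (1971), 191--196.
\bibitem{Koo} T.H.\ Koornwinder, ``Representations of SU(2) and Jacobi polynomials'', arXiv:1606.08189 (2016).
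\bibitem{Watson} G.N.\ Watson, {\it A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.
\end{thebibliography}

\end{document}
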